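\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of Vinogradov's theorem for primes with restricted digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leng and Sawhney obtained an asymptotic formula for the number of ways to write a large odd integer as a sum of three primes, each omitting a given digit in a large base $g$. We give a short proof of their formula, valid for $g\ge 10^{100}$. It uses nothing about primes beyond the two exponential sum estimates in the textbook proof of Vinogradov's theorem.
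\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Vinogradov proved that all large odd integers are sums of three primes (see \cite[Chap.~3]{Vau97}), and Maynard \cite{May19,May22} proved that infinitely many primes omit a prescribed digit. For large bases, Leng and Sawhney \cite{LS25} showed that the three primes in Vinogradov's theorem can all be required to omit the digit. The purpose of this paper is to give a simpler proof of their theorem. Write $\Lambda$ for the von Mangoldt function and $\mathbf{P}$ for the primes.

\begin{theorem}\label{thm:main}
Let $A\ge 1$, $g\ge 10^{100}$ and $b\in\{0,\ldots,g-1\}$, and let $\mc{S}_b$ consist of the positive integers whose base-$g$ expansion avoids the digit $b$. For all sufficiently large odd $N$,
\[
\sum_{\substack{x_1+x_2+x_3=N\\ x_i\in\mc{S}_b\cap\mathbf{P}}}\prod_{i=1}^3\Lambda(x_i)
=\big(1+O_{A,g}((\log N)^{-A})\big)\,\mf{S}\,\prod_{p\mid g}\bigg(\frac{p}{p-1}\bigg)^3
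\sum_{\substack{x_1+x_2+x_3=N\\ x_i\in\mc{S}_b\\ (x_i,g)=1}}1,
\]
where
\[
\mf{S}=\prod_{p\nmid g}\bigg(1-\frac{p\one_{p\mid N}-1}{(p-1)^3}\bigg).
\]
The main term is positive, so $N$ is a sum of three primes in $\mc{S}_b$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{LS25}, with the parity of $N$ and the dependence on $g$ made explicit. The conservative threshold quoted there is $g\ge 2^{100000}$. We have not tried to optimize ours.
\end{remark}

The proof in \cite{LS25} starts from Green's power-saving approximant to $\Lambda$ \cite{Gre24}, which has a term for each zero of a Dirichlet $L$-function in a certain region. Controlling these terms takes zero-density estimates, zero-free regions, the Weil bound, character sums to prime power moduli, and moments of the divisor function over the representations of $N$. The digits are handled by splitting the representations into product measures and showing that most of these are well conditioned. None of these steps occurs below. A zero-free half-plane, as announced in \cite{OAI26}, would dispose of the terms coming from zeros, though not of the analysis of the main term in \cite{LS25}. We do not use such a result.

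Among related results, Maier and Rassias \cite{MR20} treated the ternary Goldbach problem with a digit restriction on one of the primes, and Huang \cite{Hua26} found arithmetic progressions in dense subsets of the primes with a missing digit. Closest in method to this paper, after \cite{May22}, is the work of Han, Rahimi, and Yang \cite{HRY26}. They count three-term progressions of unrestricted primes whose common difference has restricted digits.

\subsection{Sketch of proof}
Choose a representation $N=x_1+x_2+x_3$ with $x_i\in\mc{S}_b$ uniformly at random. We must find the mean of $\prod_i\Lambda(x_i)\one_{\mathbf P}(x_i)$. Rather than transforming the primes with restricted digits one variable at a time, we take the Fourier transform $F(\xi)$ of the law of the pair $(x_1,x_2)$, and then follow Maynard's argument \cite{May22} on the two-dimensional torus.

On the side of the primes, the frequency $\xi=(\xi_1,\xi_2)$ gives rise to the integral
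\begin{equation}\label{eq:sketch}
\int_0^1 S(\theta+\xi_1)S(\theta+\xi_2)S(\theta)e(-N\theta)\,d\theta,
\end{equation}
where $S$ is the usual exponential sum over all primes. Say that a frequency has height at most $H$ if it is within about $H/N$ of a fraction with denominator at most $H$. Unless $\xi_1$ and $\xi_2$ are both differences of frequencies of height at most $H$, one of the three arguments in \eqref{eq:sketch} has height greater than $H$, whatever $\theta$ may be. Vinogradov's bound and Parseval's identity then save $H^{1/2}$, up to logarithms. The same observation underlies the three-point lemma of \cite{HRY26}.

On the side of the digits, the carries prevent $F$ from being a product. Nevertheless, removing the last digits of the $x_i$ one position at a time gives
\[
|F(\xi)|\le \prod_j W(g^j\xi)
\]
for a single function $W\le 1$ which is small on average. This inequality replaces the decomposition into product measures. The remaining frequencies $\xi$ are determined by their first and last $O(\log H)$ digits, and it follows at once that the sum of $|F(\xi)|$ over them is about $H^{5/11}$ at most. Since $5/11<1/2$, the primes win at every height. It is therefore enough to approximate $\Lambda$ to within a power of $\log N$, which the Siegel--Walfisz theorem does.

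The counting estimates of Section~\ref{sec:combo} are variants of \cite[Lemmas~2.1 and~2.2]{LS25}, and the idea of following the carries also comes from that paper. Lemmas~\ref{lem:L1}, \ref{lem:sieve} and~\ref{lem:Linfty} are modelled on \cite[Lemmas~5.1, 5.3 and~5.4]{May22}; see also the exposition \cite{Gra24}. We prove all of these statements in full.

\subsection{Notation}
Fix $A$, $g$ and $b$ as in Theorem~\ref{thm:main}. Implied constants, and constants $c>0$, may depend on $A$ and $g$, and $N$ is large in terms of these. Let $M=g^K$, where $g^{K-1}\le N<g^K$, and put
\[
L=\log N,\qquad Q=L^{500A},\qquad m=\bigg\lceil\frac{8A\log L}{\log g}\bigg\rceil,\qquad k=K-m .
\]
Thus $g^m\asymp N/g^k\asymp L^{8A}$. We write $\T=\mathbf{R}/\Z$ and $e(\theta)=e^{2\pi i\theta}$, and $\norm{\theta}$ is the distance from $\theta$ to $\Z$. Fractions are regarded as points of $\T$. For $\xi\in\T^2$ and $x\in\Z^3$ we set $\xi\cdot x=\xi_1x_1+\xi_2x_2$ and $\min x=\min(x_1,x_2,x_3)$. The Ramanujan sum $c_q(n)$ is the sum of $e(an/q)$ over the reduced residues $a$ modulo $q$.

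For $1\le H<M^{1/5}$, let $\mf{M}(H)$ be the set of $\theta\in\T$ within $H/M$ of a fraction with denominator at most $H$. For $H\ge M^{1/5}$, let $\mf{M}(H)=\T$.

\section{Combinatorics of the last digit}\label{sec:combo}

Let $\mc{D}=\{0,\ldots,g-1\}\setminus\{b\}$, and define
\[
\mc{R}(T)=\{x\in\mc{S}_b^3:x_1+x_2+x_3=T\},\qquad r(T)=|\mc{R}(T)|,\qquad
\rho_s(\xi)=\sum_{\substack{d\in\mc{D}^3\\ d_1+d_2+d_3=s}}e(\xi\cdot d).
\]
The count $\rho(s):=\rho_s(0)$ vanishes unless $0\le s\le 3g-3$, and
\begin{equation}\label{eq:rho}
\rho(s)\le g^2,\qquad |\rho(s+1)-\rho(s)|\le 4g,\qquad \rho(s)\ge g^2/3\ \text{ if }g-1\le s\le 2g-2.
\end{equation}
The first bound is clear. The second holds because $\rho=\one_{\mc D}*\one_{\mc D}*\one_{\mc D}$ and $\one_{\mc D}$ has at most four jumps. For the third, the number of unrestricted digit triples with sum $s$ is $\binom{s+2}{2}-3\binom{s-g+2}{2}$ in this range. This is concave in $s$ and equals $g(g+1)/2$ at both endpoints, and at most $3g$ of the triples involve $b$.

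An integer $x\ge g$ lies in $\mc{S}_b$ exactly when $x=gy+d$ with $y\in\mc{S}_b$ and $d\in\mc{D}$. This holds for every $b$, including $b=0$. At most $3gT$ triples in $\mc{R}(T)$ have $\min x<g$, so
\begin{equation}\label{eq:rec}
r(T)=\sum_{U}\rho(T-gU)\,r(U)+E(T),\qquad 0\le E(T)\le 3gT.
\end{equation}
Let $V=V(T)$ be the integer with $g-1\le T-gV\le 2g-2$. In the formula \eqref{eq:rec} for each of $r(T-1)$, $r(T)$ and $r(T+1)$, only $U\in\{V-1,V,V+1\}$ can contribute. By \eqref{eq:rho},
\begin{equation}\label{eq:lower}
r(T)\ge \tfrac13 g^2\,r(V).
\end{equation}

\begin{lemma}\label{lem:stable}
If $T\ge g^3$, then $r(T)\ge T^{3/2}$ and $r(T\pm1)\le 250\,r(T)$. If $T>g^5$, then $r(T\pm 1)\le 2r(T)$.
\end{lemma}

\begin{proof}
Suppose first that $g^3\le T\le g^5$, and let $g^\ell\le T<g^{\ell+1}$. For each $j<\ell$, at most $2T/g$ integers in $[1,T]$ have the digit $b$ in position $j$. Apart from these at most $10T/g$ exceptions, every integer in $[1,T]\setminus\mc{S}_b$ lies in $[bg^\ell,2bg^\ell)$. This interval cannot meet both of the sets
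\[
[0.3T,\,0.4T]\qquad\text{and}\qquad[1,\,0.1T]\cup[0.8T,\,T].
\]
Each of the two sets contains the entries of at least $(T/20-1)^2$ triples with sum $T$: take $x_1,x_2\in[0.3T,0.35T]$ for the first and $x_1,x_2\in[1,0.1T]$ for the second. Hence
\[
r(T)\ge (T/20-1)^2-30T^2/g\ge T^2/500 .
\]
Since $r(T\pm1)\le T^2/2$, both claims follow in this range.

For $T>g^5$ we use induction. We have $g^3\le T/(2g)\le V<T$, so \eqref{eq:lower} gives $r(T)\ge \frac13g^2(T/(2g))^{3/2}\ge T^{3/2}$. Also $r(V-1)+r(V)+r(V+1)\le 501\,r(V)$. Subtracting two instances of \eqref{eq:rec}, and using \eqref{eq:rho} and \eqref{eq:lower}, we get
\[
|r(T\pm1)-r(T)|\le 4g\cdot 501\,r(V)+6gT\le\bigg(\frac{6012}{g}+\frac{6g}{T^{1/2}}\bigg)r(T)\le r(T).\qedhere
\]
\end{proof}

For $T\ge g^7$, define
\[
\pi_T(s)=\frac{r((T-s)/g)}{r(T)}\qquad\text{if }0\le s\le 3g-3\text{ and }s\equiv T\ (\mathrm{mod}\ g),
\]
and $\pi_T(s)=0$ otherwise. Given $d\in\mc{D}^3$ with sum $s$, this is the probability that a uniformly random $x\in\mc{R}(T)$ has $\min x\ge g$ and last digits $d$. At most three values $\pi_T(s)$ are nonzero. By \eqref{eq:rec} and Lemma~\ref{lem:stable},
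\begin{equation}\label{eq:mass}
1-3gT^{-1/2}\le\sum_s\pi_T(s)\rho(s)\le 1 .
\end{equation}

\begin{lemma}\label{lem:pi}
If $T\ge g^7$, $0\le s\le 3g-3$ and $s\equiv T\pmod g$, then $1/(20g^2)\le\pi_T(s)\le 6/g^2$.
\end{lemma}

\begin{proof}
The integer $U=(T-s)/g$ satisfies $|U-V|\le1$, and $V-1>g^5$. Thus $r(V)/2\le r(U)\le 2r(V)$ by Lemma~\ref{lem:stable}, and the upper bound follows from \eqref{eq:lower}. By \eqref{eq:rec} we also have $r(T)\le 5g^2r(V)+3gT$, where $3gT\le r(T)/2$. So $r(T)\le 10g^2r(V)\le 20g^2r(U)$.
\end{proof}

The last lemma of this section bounds the main term from below.

\begin{lemma}\label{lem:coprime}
If $T\ge g^7$ is odd, then at least $r(T)/(20g^2)$ triples $x\in\mc{R}(T)$ have $(x_1x_2x_3,g)=1$.
\end{lemma}

\begin{proof}
The congruence $d_1+d_2+d_3\equiv T\pmod g$ has $g^2\prod_{p\mid g}\delta_p$ solutions in units, where $p^2\delta_p$ is the number of solutions in units modulo $p$. As $T$ is odd, $\delta_2=1/4$. For odd $p$ we have $\delta_p\ge(p-1)(p-2)/p^2$, which is $2/9$ for $p=3$ and at least $p^{-1/2}$ for $p\ge5$. There are therefore at least $g^{3/2}/18>3g$ solutions, and one of them avoids $b$. Apply Lemma~\ref{lem:pi} to this triple of last digits.
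\end{proof}

\section{Fourier analytic estimates for the set of representations}\label{sec:fourier}

We discard the rare representations with a small summand. This lets us remove $k$ digits from each summand without running out.

\begin{definition}
For a function $f$ on $\mc{R}(N)$, let $\E f$ be its average, and let $\E^*f=\E[f(x)\one_{\min x\ge g^k}]$. For $\xi\in\T^2$, put
\[
F(\xi)=\E^*e(\xi\cdot x),\qquad W(\xi)=\sup_{T\ge g^7}\sum_s\pi_T(s)\,|\rho_s(\xi)| .
\]
\end{definition}

By \eqref{eq:mass} we have $0\le W\le 1$. The next lemma is the basis of the whole argument.

\begin{lemma}\label{lem:product}
We have $F(0)=1-O(L^{-4A})$, and for every $\xi\in\T^2$,
\[
|F(\xi)|\le\prod_{0\le j<k}W(g^j\xi).
\]
\end{lemma}

\begin{proof}
For $T\ge g^7$ and $j\ge0$, let $F_{T,j}(\xi)$ be the average of $e(\xi\cdot x)\one_{\min x\ge g^j}$ over $x\in\mc{R}(T)$. Then $F=F_{N,k}$, $|F_{T,0}|\le1$ and $F_{T,0}(0)=1$. Writing $x=gy+d$ gives
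\[
F_{T,j+1}(\xi)=\sum_s\pi_T(s)\,\rho_s(\xi)\,F_{(T-s)/g,\,j}(g\xi),
\]
provided that the totals $(T-s)/g$ which occur are at least $g^7$. We apply this identity $k$ times, starting from $T=N$. Since $(T-s)/g+3\ge(T+3)/g$, every total reached after $i\le k$ steps is at least $N/g^i-3\ge N/(2g^i)\ge g^7$, as required.

Taking absolute values at each step gives the product bound. At $\xi=0$ all terms are nonnegative, and \eqref{eq:mass} shows that a step from the total $T$ loses mass at most $3gT^{-1/2}$. Hence $0\le 1-F(0)\ll\sum_{i<k}(g^i/N)^{1/2}\ll L^{-4A}$.
\end{proof}

For a pair of digits $z\in\{0,\ldots,g-1\}^2$, let $w(z)$ be the supremum of $W$ on the square $z/g+[0,1/g)^2$. The following $L^1$ estimate is what dictates the size of $g$.

\begin{lemma}\label{lem:L1}
We have $\sum_z w(z)\le 18(5+\log g)^3\le g^{1/11}$.
\end{lemma}

\begin{proof}
Let $D(\theta)=\sum_{d\in\mc{D}}e(d\theta)$, so that $|D(\theta)|\le\min(g,1+1/(2\norm{\theta}))$. Put $\kappa=5+\log g$. Partition $\T$ in any way into $g$ arcs $I$ of length $1/g$. Set aside the arc containing $0$ and its two neighbours. The others can be labelled by integers $1\le i\le g/2$, each used at most twice, so that an arc with label $i$ is at distance at least $i/g$ from $0$. Thus
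\[
\sum_I\sup_I|D|\le 3g+g+\sum_{i\le g/2}\frac gi\le\kappa g,
\]
and in particular $\int_\T|D|\le\kappa$. Now $\rho_s(\xi)=\int_\T D(\theta+\xi_1)D(\theta+\xi_2)D(\theta)e(-s\theta)\,d\theta$, so Lemma~\ref{lem:pi} gives
\[
W(\xi)\le\frac{18}{g^2}\int_\T|D(\theta+\xi_1)D(\theta+\xi_2)D(\theta)|\,d\theta .
\]
Taking suprema inside the integral and summing over $z$ yields $\sum_zw(z)\le 18g^{-2}(\kappa g)^2\kappa=18\kappa^3$. At $g=10^{100}$ we have $18\kappa^3<18\cdot236^3<10^9<g^{1/11}$, and $\kappa^3g^{-1/11}$ decreases from there on.
\end{proof}

Let $\mc{G}=\{0,1/M,\ldots,(M-1)/M\}^2\subseteq\T^2$. Let $\mc{G}(H)$ be the set of $\xi\in\mc{G}$ with both coordinates in the difference set $\mf{M}(H)-\mf{M}(H)$. Our substitute for the large sieve is the following.

\begin{lemma}\label{lem:sieve}
For $H\ge1$ we have $\sum_{\xi\in\mc{G}(H)}|F(\xi)|\ll g^{2m}H^{5/11}$.
\end{lemma}

\begin{proof}
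Write $\xi\in\mc{G}$ as $\sum_{0\le j<K}z_jg^{-j-1}$, where the $z_j$ are pairs of digits. Let $t$ be the least integer with $g^t\ge5H$, and let $J$ be the set of $0\le j<K$ with $j<4t$ or $j\ge K-t$. We claim that a point of $\mc{G}(H)$ is determined by $(z_j)_{j\in J}$.

If $5t\ge K$, then $J$ contains every position and there is nothing to prove. Otherwise $M>(5H)^5$. Let $\alpha$ and $\alpha'$ be corresponding coordinates of two points of $\mc{G}(H)$ whose digits agree on $J$. Each is within $2H/M$ of a fraction with denominator at most $H^2$. The first $4t$ digits agree, so the distance between these two fractions is at most
\[
g^{-4t}+4H/M<2(5H)^{-4}<H^{-4}.
\]
The fractions therefore coincide, and $\norm{\alpha-\alpha'}\le 4H/M<g^{t-K}$. The last $t$ digits also agree, so $\alpha-\alpha'$ is a multiple of $g^{t-K}$. Hence $\alpha=\alpha'$, which proves the claim.

Since $W(g^j\xi)\le w(z_j)\le 1$, Lemma~\ref{lem:product} gives $|F(\xi)|\le\prod_{j\in J,\,j<k}w(z_j)$. By the claim, we may sum this bound freely over $(z_j)_{j\in J}$. There are at most $5t$ positions $j\in J$ with $j<k$, and each contributes a factor of at most $g^{1/11}$ by Lemma~\ref{lem:L1}. There are at most $m$ other positions, and each contributes $g^2$. The total is at most $g^{2m}g^{5t/11}\ll g^{2m}H^{5/11}$.
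\end{proof}

For the main term we need an $L^\infty$ estimate.

\begin{lemma}\label{lem:Linfty}
Let $\xi,\eta\in\T^2$ with $g\eta=0$. Suppose that a coordinate $\alpha$ of $\xi$ is a nonzero fraction whose denominator is at most $Q^2$ and coprime to $g$. Then $F(\xi+\eta)\ll\exp(-cL/\log L)$.
\end{lemma}

\begin{proof}
Let $T\ge g^7$ and $s=T-gV(T)$. By \eqref{eq:rho}, at least $g^2/3$ triples $d\in\mc{D}^3$ have sum $s$. At most $4g$ of them have $d+(1,0,-1)\notin\mc{D}^3$. So $\mc{D}^3$ contains two triples with sum $s$ and difference $(1,0,-1)$, and for every $\zeta\in\T^2$,
\[
|\rho_s(\zeta)|\le\rho(s)-2+|1+e(\zeta_1)|\le\rho(s)-4\norm{\zeta_1}^2 .
\]
The same holds with $\zeta_2$ in place of $\zeta_1$. By \eqref{eq:mass} and Lemma~\ref{lem:pi}, it follows that $W(\zeta)\le1-\norm{\zeta_i}^2/(5g^2)$ for $i=1,2$.

We have $\norm{g^j\alpha}\ge Q^{-2}$ for all $j\ge0$. Moreover $\norm{g^{j+1}\alpha}=g\norm{g^j\alpha}$ whenever $\norm{g^j\alpha}\le1/(2g)$. Among any $\ell=\lceil2\log Q/\log g\rceil$ consecutive values of $j$ there is therefore one with $\norm{g^j\alpha}>1/(2g)$. As $g^j\eta=0$ for $j\ge1$, Lemma~\ref{lem:product} gives
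\[
|F(\xi+\eta)|\le\prod_{1\le j<k}W(g^j\xi)\le\bigg(1-\frac1{20g^4}\bigg)^{\lfloor(k-1)/\ell\rfloor}.
\]
This suffices because $k\gg L$ and $\ell\ll\log L$.
\end{proof}

\section{A short Fourier approximant of the primes}\label{sec:primes}

Let $\vartheta=\Lambda\one_{\mathbf P}$, and put
\[
S(\theta)=\sum_{n\le M}\vartheta(n)e(n\theta),\qquad v(\theta)=\sum_{n=1}^Me(n\theta).
\]
We quote the two classical estimates for $S$, which are \cite[Theorem~3.1 and Lemma~3.1]{Vau97}. The first is Vinogradov's bound in Vaughan's form. The second follows from the Siegel--Walfisz theorem, and applies because $Q$ is a fixed power of $L\asymp\log M$.

\begin{proposition}\label{prop:classical}
Let $(a,q)=1$. If $q\le M$ and $\norm{\theta-a/q}\le q^{-2}$, then
\begin{equation}\label{eq:minor}
S(\theta)\ll L^4\big(Mq^{-1/2}+M^{4/5}+M^{1/2}q^{1/2}\big).
\end{equation}
If $q\le Q$ and $\norm{\theta-a/q}\le Q/M$, then
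\begin{equation}\label{eq:major}
S(\theta)=\frac{\mu(q)}{\phi(q)}v(\theta-a/q)+O\big(M\exp(-c\sqrt L)\big).
\end{equation}
\end{proposition}

Our approximant is the truncated Ramanujan expansion used by Heath-Brown \cite{HB85}, with the primes dividing $g$ treated exactly.

\begin{definition}\label{def:approx}
Let
\[
\Lambda^\#(n)=\frac{g}{\phi(g)}\one_{(n,g)=1}\sum_{\substack{q\le Q\\(q,g)=1}}\frac{\mu(q)}{\phi(q)}c_q(n),\qquad S^\#(\theta)=\sum_{n=1}^M\Lambda^\#(n)e(n\theta).
\]
\end{definition}

\begin{lemma}\label{lem:approx}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\int_\T(|S|^2+|S^\#|^2)\ll ML$.
\item[(b)] If $H\ge1$ and $\theta\notin\mf{M}(H)$, then $|S(\theta)|+|S^\#(\theta)|\ll ML^4H^{-1/2}$.
\item[(c)] For every $\theta\in\T$ we have $S(\theta)-S^\#(\theta)\ll ML^4Q^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $c_q(n)$ is multiplicative in $q$, and
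\[
\frac{g}{\phi(g)}\one_{(n,g)=1}=\prod_{p\mid g}\bigg(1-\frac{c_p(n)}{p-1}\bigg)=\sum_{q\mid g}\frac{\mu(q)}{\phi(q)}c_q(n).
\]
Hence $\Lambda^\#(n)=\sum_{q\le gQ}\lambda_qc_q(n)$, where $|\lambda_q|\le1/\phi(q)$ for all $q$ and $\lambda_q=\mu(q)/\phi(q)$ for $q\le Q$. So $S^\#(\theta)$ is the sum of $\lambda_qv(\theta-a/q)$ over the reduced fractions with $q\le gQ$. There are at most $(gQ)^2$ of these fractions, they are $(gQ)^{-2}$-separated, and $|v(\beta)|\le1/(2\norm{\beta})$. If $a/q$ is one nearest to $\theta$, it follows that
\begin{equation}\label{eq:nearest}
S^\#(\theta)=\lambda_qv(\theta-a/q)+O(Q^4).
\end{equation}

For (a), Parseval's identity gives $\int|S|^2=\sum_{p\le M}\log^2p\ll ML$. Since $\int|v|^2=M$, \eqref{eq:nearest} gives $\int|S^\#|^2\ll M\sum_{q\le gQ}1/\phi(q)+Q^8\ll ML$.

In (b) we necessarily have $H<M^{1/5}$. Dirichlet's theorem provides a reduced fraction with $q\le M/H$ and $\norm{\theta-a/q}\le H/(qM)$. Then $q>H$, since $\theta\notin\mf{M}(H)$, and \eqref{eq:minor} gives the bound for $S$. For the fraction in \eqref{eq:nearest}, either $q>H$ and $\lambda_q\ll H^{-1/2}$, or $\norm{\theta-a/q}>H/M$ and $|v(\theta-a/q)|\le M/H$. Either case gives the bound for $S^\#$.

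Outside $\mf{M}(Q)$, part (c) follows from (b). On $\mf{M}(Q)$, the fraction in \eqref{eq:major} is the one in \eqref{eq:nearest}, because $Q/M<(gQ)^{-2}/2$. The two main terms then cancel.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} given Lemmas~\ref{lem:error} and~\ref{lem:main}}\label{sec:deduction}

The theorem reduces to two statements. The first replaces the primes by the approximant.

\begin{lemma}\label{lem:error}
We have
\[
\E^*\prod_{i=1}^3\vartheta(x_i)=\E^*\prod_{i=1}^3\Lambda^\#(x_i)+O(L^{-A}).
\]
\end{lemma}

The second evaluates the resulting average in terms of
\[
u(x)=\bigg(\frac{g}{\phi(g)}\bigg)^3\one_{(x_1x_2x_3,g)=1}.
\]

\begin{lemma}\label{lem:main}
We have
\[
\E^*\prod_{i=1}^3\Lambda^\#(x_i)=\mf{S}\,\E^*u+O(L^{-A}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:product}, the event $\min x<g^k$ has probability $O(L^{-4A})$. On $\mc{R}(N)$ we have $0\le\prod_i\vartheta(x_i)\le L^3$ and $\mf{S}u\ll1$. For these two functions, replacing $\E^*$ by $\E$ therefore costs $O(L^{-A})$. Lemmas~\ref{lem:error} and~\ref{lem:main} now give
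\[
\E\prod_{i=1}^3\vartheta(x_i)=\mf{S}\,\E u+O(L^{-A}).
\]
As $N$ is odd, $\mf{S}\ge\prod_{p\ge3}(1-(p-1)^{-2})\ge1/2$, and $\E u\ge1/(20g^2)$ by Lemma~\ref{lem:coprime}. The right-hand side is thus $(1+O(L^{-A}))\,\mf{S}\,\E u$. Multiplying by $r(N)\ge N^{3/2}$ gives the theorem, including the positivity of the main term.
\end{proof}

\section{Proof of Lemmas~\ref{lem:error} and~\ref{lem:main}}\label{sec:proofs}

\subsection{Passing to the approximant}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Let $f(x)=\prod_i\vartheta(x_i)-\prod_i\Lambda^\#(x_i)$. Let $\Delta(\xi)$ be the sum of $f(x)e(\xi\cdot x)$ over \emph{all} triples of positive integers with sum $N$. Such a triple is determined by $(x_1,x_2)$ modulo $M$. Fourier inversion on $(\Z/M\Z)^2$ therefore gives
\begin{equation}\label{eq:inversion}
\E^*f=\frac1{M^2}\sum_{\xi\in\mc{G}}\Delta(\xi)\overline{F(\xi)} .
\end{equation}
By orthogonality,
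\[
\Delta(\xi)=\int_\T\Big(S(\theta+\xi_1)S(\theta+\xi_2)S(\theta)-S^\#(\theta+\xi_1)S^\#(\theta+\xi_2)S^\#(\theta)\Big)e(-N\theta)\,d\theta .
\]

We estimate this integral in two ways. In both, one factor of each triple product is bounded pointwise, and the other two are handled by Cauchy--Schwarz and Lemma~\ref{lem:approx}(a). First, telescoping the difference and using Lemma~\ref{lem:approx}(c) gives
\begin{equation}\label{eq:low}
\Delta(\xi)\ll M^2L^5Q^{-1/2}\qquad\text{for all }\xi\in\mc{G}.
\end{equation}
Second, suppose that $\xi\in\mc{G}\setminus\mc{G}(H)$. Then for every $\theta$, at least one of $\theta$, $\theta+\xi_1$ and $\theta+\xi_2$ lies outside $\mf{M}(H)$. Split the integral into three parts accordingly, and apply Lemma~\ref{lem:approx}(b) to each of the two products. This gives
\begin{equation}\label{eq:high}
\Delta(\xi)\ll M^2L^5H^{-1/2}\qquad\text{for }\xi\in\mc{G}\setminus\mc{G}(H).
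\end{equation}

Assign to each $\xi\in\mc{G}$ the least $H\in\{Q,2Q,4Q,\ldots\}$ with $\xi\in\mc{G}(H)$. Such an $H$ exists because $\mc{G}(H)=\mc{G}$ for $H\ge M^{1/5}$. Then $\Delta(\xi)\ll M^2L^5H^{-1/2}$, by \eqref{eq:low} if $H=Q$ and by \eqref{eq:high} at $H/2$ otherwise. Inserting this and Lemma~\ref{lem:sieve} into \eqref{eq:inversion}, we obtain
\[
\E^*f\ll L^5g^{2m}\sum_{H\in\{Q,2Q,4Q,\ldots\}}H^{5/11-1/2}\ll L^{5+16A}Q^{-1/22}\ll L^{-A}.\qedhere
\]
\end{proof}

\subsection{Evaluating the main term}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Definition~\ref{def:approx},
\[
\E^*\prod_{i=1}^3\Lambda^\#(x_i)=\sum_{\theta_1,\theta_2,\theta_3}\bigg(\prod_{i=1}^3\frac{\mu(q_i)}{\phi(q_i)}\bigg)\,e(N\theta_3)\,\E^*\big[u(x)e(\xi\cdot x)\big],\qquad\xi=(\theta_1-\theta_3,\theta_2-\theta_3),
\]
where each $\theta_i=a_i/q_i$ runs over the reduced fractions with $q_i\le Q$ and $(q_i,g)=1$.

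On $\mc{R}(N)$, the value $u(x)$ depends only on $(x_1,x_2)$ modulo $g$. So $u$ is a linear combination, with coefficients $O(1)$, of the $g^2$ characters $e(\eta\cdot x)$ with $g\eta=0$. If the $\theta_i$ are not all equal, then $\xi$ satisfies the hypothesis of Lemma~\ref{lem:Linfty}. There are at most $Q^6$ such terms, and together they contribute $O(Q^6\exp(-cL/\log L))=O(L^{-A})$.

The terms with $\theta_1=\theta_2=\theta_3$ contribute $\E^*u$ times
\[
\sum_{\substack{q\le Q\\(q,g)=1}}\frac{\mu(q)c_q(N)}{\phi(q)^3}=\prod_{p\nmid g}\bigg(1-\frac{c_p(N)}{(p-1)^3}\bigg)+O\bigg(\sum_{q>Q}\frac1{\phi(q)^2}\bigg)=\mf{S}+O(Q^{-1/2}),
\]
since $c_p(N)=p\one_{p\mid N}-1$. As $\E^*u\ll1$, the lemma follows.
\end{proof}

\end{document}
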